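\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Finiteness and fractional Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hedden and Mark bounded the fractional Dehn twist coefficient of a fibered knot by a constant depending on the ambient closed $3$-manifold. We prove that, with finitely many exceptions in each manifold, the bound is $1$. We also remove the assumption that the binding is connected: only finitely many fibered links in a given manifold have all their twist coefficients larger than $2$ in absolute value. Both constants are optimal. For the exceptional knots and links, the simplicial volume of the exterior is at most a universal multiple of that of the ambient manifold.
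\end{abstract}
\maketitle

\section{Introduction}

An open book decomposition of a closed oriented $3$-manifold $Y$ is specified by a compact connected oriented surface $S$ and a homeomorphism $\phi$ of $S$ that is the identity on $\partial S$. Each component $C$ of $\partial S$ has a fractional Dehn twist coefficient $\tau(\phi,C)\in\Q$, which counts the turns made by $C$ during a free isotopy from $\phi$ to its Nielsen-Thurston representative. We call these numbers the twist coefficients of the open book, and write $\tau(\phi)$ when $\partial S$ is connected.

Twist coefficients go back to Gabai and Oertel \cite{GO}, and entered contact topology through the work of Honda, Kazez and Mati\'c \cite{HKM}. They can be computed as translation numbers on a line, which accounts for the following properties. Here $t_c$ is the right-handed Dehn twist about $c$.

\begin{prop*}\cite{Mal,IK} Suppose $S$ has positive genus and connected boundary. Then:
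\begin{enumerate}
\item $|\tau(\phi\psi)-\tau(\phi)-\tau(\psi)|\le1$.
\item $\tau(\phi\, t_{\partial S})=\tau(\phi)+1$, and $\tau(\phi\, t_c)\ge\tau(\phi)$ for every curve $c$.
\item $\tau(\phi)=0$ if $\phi$ fixes an essential arc.
\end{enumerate}
\end{prop*}

The ambient manifold constrains these numbers. For fibered knots in $S^3$ one has $|\tau(\phi)|\le1/2$, by Gabai \cite{Gab} and Kazez-Roberts \cite{KR}. Hedden and Mark \cite[Theorem 1]{HM} showed that every closed $Y$ admits a bound, and obtained
\begin{equation}\label{HMbound}
|\tau(\phi)|\le 1+\tfrac12\big(\dim\widehat{HF}(Y)-|\mathrm{Tor}\,H_1(Y;\Z)|\big).
\end{equation}
By property (2), any such bound must depend on $Y$. Our main result is that only finitely many knots in $Y$ are responsible for this dependence.

\begin{thm}\label{thm1} Let $Y$ be a closed oriented $3$-manifold. Up to isotopy, only finitely many knots in $Y$ are the binding of an open book with $|\tau(\phi)|>1$.
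\end{thm}

For disconnected bindings, \eqref{HMbound} fails even for the smallest coefficient. A pair of pants with $n$ twists about each boundary component describes an $L$-space, for which the right-hand side is $1$. Nevertheless, finiteness persists.

\begin{thm}\label{thm2} Let $Y$ be a closed oriented $3$-manifold. Up to isotopy, only finitely many links in $Y$ are the binding of an open book with $|\tau(\phi,C)|>2$ for every $C$.
\end{thm}

There is no restriction on the genus, the number of components, the signs of the coefficients, or the Nielsen-Thurston type. Both theorems are special cases of the next one, which also constrains small coefficients. Put
\[
\mathcal E=\{0\}\cup\{\pm 2/n : n\in\Z,\ n\ge2\}\subset[-1,1].
\]
Call an open book \emph{admissible} if none of its twist coefficients lies in $\mathcal E$ and at most one of them equals $\pm2$. We write $\|\cdot\|$ for simplicial volume and $Y\setminus L$ for the exterior of $L$.

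\begin{thm}\label{thm3} The bindings $L$ of the admissible open books of a closed oriented $3$-manifold $Y$ fall into finitely many isotopy classes. Each satisfies
\[
\|Y\setminus L\|\le\kappa\,\|Y\|,
\]
where $\kappa$ is a universal constant.
\end{thm}

In particular, \cite[Theorem 1]{HM} extends to arbitrary open books.

\begin{corollary}\label{cor} For each closed oriented $Y$ there is a number $N_Y\ge2$ bounding the absolute values of all twist coefficients of all admissible open books of $Y$. Hence every open book of $Y$ satisfies $\min_C|\tau(\phi,C)|\le N_Y$.
\end{corollary}

Schmalian \cite[Theorem 5]{Sch} proved the last inequality with a constant that also depends on $\chi(S)$. Binns and Hubbard \cite{BH} bound the coefficients of a fibered link by its own link Floer homology, and reprove a version of \eqref{HMbound}. Ito and Kawamuro \cite{IK} estimate twist coefficients from an incompressible surface meeting the binding. They also show that the Nielsen-Thurston type determines the geometric type of $Y$ once the coefficients exceed $1$ in absolute value for knots, or $4$ for links.

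The closest finiteness results concern pseudo-Anosov flows. Li \cite{Li} proved that the singular orbits of such flows on a closed atoroidal manifold lie in finitely many isotopy classes. This implies the case of Theorem \ref{thm2} in which $Y$ is atoroidal and $\phi$ is pseudo-Anosov. Finiteness theorems for the flows themselves are due to Barthelm\'e-Tsang-Zung \cite{BTZ}, Bowden-Colin \cite{BC} and Gabai-Li \cite{GL}. A knot as in Theorem \ref{thm1}, however, may be a nonsingular orbit. Our proof uses none of these results, and no Floer homology. It lifts fundamental cycles from $Y$ to $Y\setminus L$, which is also the source of the volume bound.

The strict inequalities in Theorems \ref{thm1} and \ref{thm2} cannot be relaxed.

\begin{thm}\label{sharp}\leavevmode
\begin{enumerate}
\item Some integer homology sphere contains infinitely many genus two fibered knots with $\tau=1$ and distinct Alexander polynomials.
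\item Some closed $3$-manifold contains infinitely many isotopy classes of two-component fibered links with both twist coefficients equal to $2$.
\item Every closed oriented $3$-manifold contains fibered links with arbitrarily many components and all twist coefficients equal to $\pm1$.
\end{enumerate}
\end{thm}

The links in (2) differ by homeomorphisms of the ambient manifold, so we leave the following open.

\begin{question} Does a closed oriented $3$-manifold contain, up to homeomorphism, only finitely many fibered links with $|\tau(\phi,C)|>1$ for every $C$?
\end{question}

We also do not obtain a formula for $N_Y$. For the finitely many exceptional knots, \eqref{HMbound} therefore gives information that our method does not.

Section \ref{proofsec} proves Theorem \ref{thm3} and Corollary \ref{cor}, assuming two technical results. Section \ref{sharpsec} constructs the examples of Theorem \ref{sharp}. The technical results are proved in Sections \ref{polesec} and \ref{fillsec}.

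\section{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}\label{proofsec}

All $3$-manifolds, other than covering spaces, are compact and orientable, with empty or toral boundary. ``Hyperbolic'' means that the interior has a complete hyperbolic metric of finite volume. The argument runs as follows.

\begin{enumerate}
\item Cut the exterior of the binding into geometric pieces. Binding components in Seifert pieces are exceptional fibers, and are easy to control.
\item In a hyperbolic piece, use the stable lamination to divide the universal cover into sectors around each cusp. A meridian advances these by at least three steps, unless its binding component has one prong and coefficient $\pm2$.
\item In that remaining case, construct other sectors, which the meridian advances by four steps.
\item Use the sectors to lift an integral fundamental cycle of the filled manifold to an ideal cycle of the unfilled one, enlarging it by at most a universal factor.
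\item Show that only finitely many hyperbolic manifolds have an ideal fundamental cycle of a given size.
\end{enumerate}

Step (3) is Proposition \ref{poleprop}, and Steps (4) and (5) make up Theorem \ref{fill}. We state them here and postpone their proofs.

\subsection{Sector Structures}
Let $M$ be hyperbolic with nonempty boundary, and let $W$ be obtained by Dehn filling some of its boundary tori. Put $G=\pi_1(M)$, and let $V$ be the set of boundary planes of the universal cover $\widetilde M$. Say that $v\in V$ is \emph{filled} if it covers a filled torus. Once the filling slopes are oriented, each filled $v$ has an element $\mu_v$ of its stabilizer representing the slope.

\begin{definition} A \emph{sector structure} for the filling is a family of functions $\theta_v:V\setminus\{v\}\to\Z$, with $\theta_v=0$ for unfilled $v$, satisfying the conditions below. We set $d_v(x,y)=\theta_v(y)-\theta_v(x)$, and give $\theta_v(v)$ a formal value $*\notin\Z$.
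\begin{itemize}
\item[(S1)] $d_{gv}(gx,gy)=d_v(x,y)$ for all $g\in G$.
\item[(S2)] For filled $v$ there is an integer $k_v\ge3$ with $d_v(x,\mu_vx)=k_v$ for all $x\ne v$.
\item[(S3)] If $u\ne v$, then every $x\in V$ satisfies $\theta_v(x)=\theta_v(u)$ or $\theta_u(x)=\theta_u(v)$.
\item[(S4)] For all $x,y$, only finitely many $v\neq x,y$ have $|d_v(x,y)|\ge2$.
\end{itemize}
\end{definition}

Conditions (S3) and (S4) are exact versions of the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF}. Say that $v\ne x,y$ \emph{separates} $x$ from $y$ if $\theta_v(x)\ne\theta_v(y)$. Say that $v$ is a \emph{center} of a triple $x,y,z$ if $\theta_v$ takes three distinct values on it, one of which may be $*$. Two consequences of (S3) will be used repeatedly:
\begin{itemize}
\item[(T)] If $v$ separates $x$ from $y$ and $u\ne v$, then $\theta_u(v)\in\{\theta_u(x),\theta_u(y)\}$.
\item[(C)] A triple has at most one center.
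\end{itemize}
For (T), note that $\theta_v$ differs from $\theta_v(u)$ at one of $x,y$. For (C), if $v$ is a center and $u\ne v$, then $\theta_v$ differs from $\theta_v(u)$ at two points of the triple, and $\theta_u$ agrees at those two.

\begin{theorem}\label{fill} There is a universal constant $\kappa_0\geq 1$ with the following property. If a Dehn filling $W$ of a hyperbolic manifold $M$ has a sector structure, then $W$ is hyperbolic and $\|M\|\le\kappa_0\|W\|$. For a given $W$, only finitely many isotopy classes of links in $W$ arise as the cores of such a filling.
\end{theorem}

\subsection{Main Line of the Argument}
Let $(S,\phi)$ be an admissible open book for $Y$, with binding $L$ and $\chi(S)<0$. Cut $S$ along the canonical reducing curves of $\phi$, and let $P$ be a component meeting $\partial S$. Then $P$ is invariant, and $\phi|_P$ is freely isotopic to a periodic or pseudo-Anosov map. The mapping tori $M_P$ are the JSJ pieces of $Y\setminus L$ that meet its boundary. Let $Y_P$ be the union of $M_P$ with the adjacent solid tori around $L$.

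For a component $C$ of $\partial S\cap P$ we have
\[
|\tau(\phi,C)|=k/p,
\]
with the following meaning \cite{HKM,KR}. In the periodic case, $p$ is the order of the map and $k$ is the intersection number of the meridian with the Seifert fiber. In the pseudo-Anosov case, $p$ is the number of stable prongs at $C$ and $k$ is the intersection number of the meridian with their suspension, the degeneracy locus. If $k\le2$, then $k/p\in\mathcal E$ unless $(k,p)=(2,1)$. So admissibility gives:
\begin{equation}\label{adm}
\begin{gathered}
\text{every component of $L$ has $k\ge3$,}\\
\text{except at most one, which has $(k,p)=(2,1)$.}
\end{gathered}
\end{equation}

Suppose that $\phi|_P$ is pseudo-Anosov. Remove from $M_P$ the orbits of the interior singularities, to obtain a hyperbolic manifold $M^\circ$. The meridian of each removed orbit meets the degeneracy locus at least three times, since interior singularities have at least three prongs. If $Y_P$ contains a binding component $K$ with $(k,p)=(2,1)$, let $X$ be $M^\circ$ with $K$ filled back in. Otherwise put $X=M^\circ$. In either case $X$ has nonempty boundary, since by the Euler-Poincar\'e formula a one-pronged point cannot be the only singularity of a foliation on a closed surface.

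\begin{prop}\label{poleprop} The filling $X$ of $M^\circ$ has a sector structure.
\end{prop}

This is trivial if $X=M^\circ$, and is otherwise proved in Section \ref{polesec}. By Theorem \ref{fill}, $X$ is hyperbolic.

\begin{lemma}\label{lam} The filling $Y_P$ of $X$ has a sector structure.
\end{lemma}

\begin{proof} Let $\Lambda\subset M^\circ$ be the suspension of the stable lamination. Each complementary region is a bundle of once-punctured ideal polygons around one boundary torus. By \cite{GO}, $\Lambda$ is essential in any closed filling whose slopes meet each degeneracy locus at least twice, and $X$ lies in such a filling. Consequently the leaves of the lifted lamination in $\widetilde X$ are properly embedded separating planes, and a transversal in a sufficiently small product chart meets each leaf at most once.

For a filled boundary plane $v$ of $\widetilde X$, let $R_v$ be the complementary region containing it. The boundary leaves of $R_v$, which we call its sides, are indexed by $\Z$ so that consecutive sides bound a cusp. Each side cuts off one component of $\widetilde X\setminus R_v$. Define $\theta_v$ on all of $\widetilde X$ to be $j$ on the $j$th component and $*$ on $R_v$. This function is constant on every other boundary plane, and (S1) is clear. The element $\mu_v$ shifts the sides by the intersection number of the meridian with the degeneracy locus. This is at least three, which gives (S2).

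For filled $u\ne v$, the set where $\theta_v\ne\theta_v(u)$ is connected, contains $R_v$, and misses $R_u$. Hence $\theta_u=\theta_u(v)$ on it. So (S3), and therefore (C), hold for all points of $\widetilde X$.

Nonconsecutive sides are a definite distance apart within $R_v$. By the property of transversals above, a sufficiently short arc in $\widetilde X$ therefore never meets two nonconsecutive sides of one region. Join two boundary planes $x,y$ by a path, and divide it into such arcs at points $a_0,\dots,a_m$. If $|d_v(x,y)|\ge2$, then either $R_v$ contains some $a_i$, or $\theta_v(a_i)$ changes by at most one at each step. In the latter case $v$ is the center of three of the $a_i$. By (C), there are finitely many such $v$. This proves (S4).
\end{proof}

\begin{prop}\label{pAprop} If $\phi|_P$ is pseudo-Anosov, then $Y_P$ is hyperbolic and $\|M_P\|\le\kappa_0^2\|Y_P\|$. The link $L\cap Y_P$ belongs to a finite set of isotopy classes depending only on the manifold $Y_P$.
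\end{prop}

\begin{proof} Apply Theorem \ref{fill} twice. By Lemma \ref{lam}, $Y_P$ is hyperbolic and $X$ is the exterior of one of finitely many links in $Y_P$. By Proposition \ref{poleprop}, each such $X$ leaves finitely many possibilities for $K$, if it is present. The link $L\cap Y_P$ is a sublink of the union. Finally, Dehn filling does not increase simplicial volume \cite{Th}, so
\[
\|M_P\|\le\|M^\circ\|\le\kappa_0\|X\|\le\kappa_0^2\|Y_P\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
A disk page has coefficient zero. If the page is an annulus, then $L$ consists of the cores of a genus one splitting of a lens space, which is unique up to isotopy \cite{BonO}, and $\|Y\setminus L\|=0$. So assume $\chi(S)<0$.

Suppose $\phi|_P$ is periodic. By \eqref{adm}, the Seifert fibration of $M_P$ extends over $Y_P$, and each binding component is an exceptional fiber of order $k\ge2$. The base orbifold of $Y_P$ is orientable and has a cone point. It is neither a disk with one cone point nor a sphere with at most two, since the base of $M_P$ has negative Euler characteristic. Nor is it $D^2(2,2)$ or $S^2(2,2,2,2)$. In those cases \eqref{adm} would force a single binding component in $Y_P$, with $p=1$. Then $M_P=P\times S^1$, and there would be only one cone point. Thus, if $Y_P$ has boundary, its base is hyperbolic and its Seifert fibration is unique up to isotopy \cite{Sc,Wa}.

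If $\phi$ itself is periodic, then $Y=Y_P$ is closed. When the base is a sphere with three cone points, $Y$ has finitely many Seifert fibrations up to homeomorphism, and finite mapping class group \cite{Sc,BoiO,HoM}. Otherwise the base is hyperbolic, $Y$ is Haken, and the fibration is unique up to isotopy. In both cases there are finitely many isotopy classes of links of exceptional fibers. If $\phi$ is pseudo-Anosov, Proposition \ref{pAprop} applies directly.

Now let $\phi$ be reducible, and cut $Y$ along the JSJ tori of $Y\setminus L$. Each piece is either a JSJ piece of $Y\setminus L$ or one of the $Y_P$. Each $Y_P$ is hyperbolic, or is Seifert fibered over a hyperbolic orbifold with the same boundary fiber slopes as $M_P$. So these tori are also the JSJ tori of $Y$. After an isotopy they form a fixed system, independent of the open book. In each piece, $L$ is then a union of exceptional fibers or one of the finitely many links of Proposition \ref{pAprop}. This proves finiteness.

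Simplicial volume is additive over JSJ pieces and vanishes on Seifert pieces. The inequality therefore holds with $\kappa=\kappa_0^2$.
\end{proof}

The open books in Theorems \ref{thm1} and \ref{thm2} are admissible, so both theorems follow.

\begin{proof}[Proof of Corollary \ref{cor}] Since $|\tau(\phi,C)|\le k$, it is enough to bound $k$ over all open books with a fixed binding $L$. In a Seifert piece of $Y\setminus L$, the number $k$ is determined by the unique Seifert fibration. A hyperbolic piece has finitely many fibered faces, and the degeneracy locus depends only on the face \cite{Fr}. For annular pages, $|\tau|=|H_1(Y;\Z)|$. The last statement holds because an open book that is not admissible has a coefficient in $[-2,2]$.
\end{proof}

\section{Sharpness of the Constants}\label{sharpsec}

The first construction is an analogue for open books of the exchange move of Birman and Menasco \cite{BM}.

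\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $H$ be a disk with three holes $d_1,d_2,d_3$ in a row. Glue a pair of pants to the holes, to form a surface $S$ of genus two with one boundary component. Let $a\subset H$ enclose $d_1,d_2$, let $b\subset H$ enclose $d_2,d_3$, and put $c=d_2$. Extend the segments from $d_1$ to $d_2$ and from $d_2$ to $d_3$ across the pants, to disjoint closed curves $x$ and $y$. Choose disjoint chords $\gamma_0,\gamma_1$ of the disk, with $\gamma_0$ separating $a$ from $d_3$ and $\gamma_1$ separating $d_1$ from $b$. Set
\[
\alpha=t_at_x,\qquad \beta=t_bt_y,\qquad \phi_n=\alpha\, t_c^{\,n}\beta\, t_c^{-n}.
\]

The map $\alpha$ fixes $\gamma_0$, and $t_c^n\beta t_c^{-n}$ fixes $\gamma_1$. So $\tau(\phi_n)\le1$ by properties (1) and (3) from the introduction. The lantern relation gives $t_at_b=t_{\partial S}\,t_{d_1}t_{d_2}t_{d_3}t_e^{-1}$ for some curve $e\subset H$. Some essential arc misses $e$ and the $d_i$, so $\tau(t_at_b)=1$. Since $t_c$ commutes with $t_b$, the map $\phi_n$ is the product of $t_at_b$ with two right-handed twists. Thus $\tau(\phi_n)=1$.

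Let $Y$ be the manifold described by $\phi_0=\alpha\beta$. Two pages split $Y$ into two handlebodies, one carrying the factor $\alpha$ and the other $\beta$. The two copies of $\gamma_0$ bound a disk in the first, and the two copies of $\gamma_1$ bound a disk in the second. The two copies of the part of $H$ between $\gamma_0$ and $\gamma_1$ form a four-holed sphere. Adding the disks gives an embedded annulus, which is bounded by the two copies of $c$ and induces their page framings. The manifold described by $\phi_n$ is obtained by $-1/n$ and $1/n$ surgeries on these two curves. Twisting along the annulus identifies it with $Y$.

The group $H_1(S)$ is the orthogonal sum of $\langle d_1,x\rangle$ and $\langle d_3,y\rangle$, and $[a]=\pm[d_3]$, $[b]=\pm[d_1]$. On each summand $\phi_0$ acts as the monodromy of a trefoil, so $Y$ is a homology sphere. Write $(t_c^n)_*=1+n\nu$, where $\nu(z)=\pm\langle z,c\rangle c$. The trace of $(\phi_n)_*$ is a polynomial in $n$, whose quadratic coefficient is
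\[
-\operatorname{tr}(\alpha_*\nu\beta_*\nu)=-\langle\alpha_*c,c\rangle\langle\beta_*c,c\rangle=\pm1.
\]
So the bindings have infinitely many different Alexander polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2) and (3)]
Let $(S,\phi)$ have connected boundary. Attach to it a planar surface $P$ along a boundary component $c$, and call the other oriented boundary components $\lambda_1,\dots,\lambda_r$, where $r\ge2$. The monodromy
\[
\phi\; t_c^{-1}\,t_{\lambda_1}^{n_1}\cdots t_{\lambda_r}^{n_r}
\]
has twist coefficients $n_1,\dots,n_r$. Let $h$ be the suitably oriented fiber of $P\times S^1$. The resulting manifold is obtained by filling $P\times S^1$ along the slopes $h+n_i\lambda_i$, to get a manifold $Z$, and then attaching the mapping torus of $\phi$ so that its meridian is $h-c$.

For (3), take $n_i=\pm1$ with $\sum n_i=1$. Then $Z$ is a solid torus. In its homology $c=-\sum\lambda_i=h$, so its meridian is $h-c$. We thus recover the manifold described by $(S,\phi)$, for every odd $r\geq 3$. Every closed oriented $3$-manifold has an open book with connected binding, so (3) follows.

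For (2), take $r=2$ and $n_1=n_2=2$, with $S$ of genus two and $\phi$ the identity. Then $Z$ is the twisted interval bundle over the Klein bottle, with $\pi_1(Z)=\langle\lambda_1,\lambda_2\mid\lambda_1^2=\lambda_2^2\rangle$. The slope $h-c$ represents $\lambda_1^{-1}\lambda_2$, which is the fiber of the circle fibration of $Z$ over a M\"obius band. Hence $Y=Z\cup(S\times S^1)$ is a circle bundle over the closed nonorientable surface $\Sigma$ with $\chi(\Sigma)=-3$. The first binding component represents $\lambda_1^{\pm1}$, so it projects to the class of the core of the band.

Choose a pseudo-Anosov homeomorphism of $\Sigma$. It lifts to $Y$, because circle bundles over $\Sigma$ with orientable total space are classified by their Euler number up to sign. The images of the binding under the iterates of the lift project to infinitely many free homotopy classes in $\Sigma$. They therefore represent infinitely many isotopy classes.
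\end{proof}

\section{One-Pronged Binding Components}\label{polesec}

We now prove Proposition \ref{poleprop} when there is a component $K$ with $(k,p)=(2,1)$. The stable lamination gives only two sectors per meridian, and we double this number. The idea of doing so comes from the laminations with two meridional cusps of Delman and Roberts \cite{DR}, though the construction below is different.

\subsection{The Veering Triangulation}
The fiber of $M^\circ$, viewed as a punctured surface, has a flat structure in which the invariant foliations are horizontal and vertical. Let $\Omega$ be its universal cover. The interior of $\widetilde{M^\circ}$ is $\Omega\times\R$, and $V$ is the set of cone points in the completion of $\Omega$. We call the filled elements of $V$ \emph{poles}. They all lie over one puncture, which has cone angle $\pi$.

\begin{lemma}\label{nosaddle} No saddle connection joins two poles.
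\end{lemma}

\begin{proof} At a cone point of angle $\pi$ there is just one outgoing ray of each slope. A saddle connection from this point to itself would therefore coincide with its own reverse. It would then turn back at its midpoint, which is a regular point. This is impossible.
\end{proof}

We use Agol's veering triangulation of $M^\circ$ \cite{Ag}, as described by Gu\'eritaud \cite[\S1.2 and \S2]{Gu}. Its lift to $\Omega\times\R$ has the following properties.
\begin{itemize}
\item Edges and faces project homeomorphically to saddle connections and flat triangles in $\Omega$. The faces along an edge form two finite nonempty \emph{stacks}, one on each side, each ordered by height.
\item Give a boundary plane $v$ coordinates $(\vartheta,t)$, namely flat angle and height. The horizontal and vertical directions divide the $\vartheta$-line into quadrants. A face at $v$ meets the plane in an arc, which is a graph over a $\vartheta$-interval with ends in equal or adjacent quadrants.
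\item The arcs within one quadrant form a line, its \emph{ladderpole}, which covers a closed curve in $\partial M^\circ$. Along it $\vartheta$ sweeps out the quadrant, with $t\to+\infty$ at the vertical end and $t\to-\infty$ at the horizontal end. The remaining arcs are \emph{rungs}. They cross the strips between consecutive ladderpoles, and every strip contains rungs.
\end{itemize}
By Lemma \ref{nosaddle}, each edge or face has at most one pole among its vertices.

\subsection{Construction of Walls}
We extend the ladderpoles at poles to disjoint surfaces. Work in $M^\circ$, and thicken each face $f$ to $f\times(0,1)$. A \emph{sheet} is a level $f\times\{h\}$. In a stack of $a$ faces, the sheets have positions in $(0,a)$. Any order-preserving gluing of sheets across the edges produces disjoint embedded surfaces.

Mark the sheet $h=1/2$ in each face that contributes to a ladderpole at a pole. At an edge ending at a pole, each of the two stacks contains exactly one marked sheet. Across this edge, glue by the increasing bijection $(0,a)\to(0,b)$ that matches the marked sheets and is affine on either side of them. The marked sheets then form annuli, one for each closed ladderpole on the torus around $K$.

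These gluing maps have rational coefficients. So a sheet with irrational $h$, in a face with a pole vertex, continues indefinitely around that pole in both directions. We call the resulting union of sheets its \emph{fan}.

\begin{lemma}\label{fan} A lifted fan meets the plane of its pole in a line that runs along exactly one rung. All the marked lines in this plane lie on the same side of it.
\end{lemma}

\begin{proof} The line lies between two consecutive marked lines. Since $\vartheta$ is monotone along it, it uses at most one rung. The rungs on one side of a ladderpole all leave it in the same $\vartheta$-direction. As we travel in that direction on that side, the gluing maps never decrease the distance to the marked sheet, and they multiply it by at least three whenever a rung leaves. So the line cannot follow the ladderpole forever in that direction, and it uses exactly one rung.

Its two ends then follow the two ladderpoles toward the outer ends of two adjacent quadrants. These directions are both horizontal or both vertical. So the two ends of the line run out the same end of the strip.
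\end{proof}

It remains to glue across edges without a pole. Start with the marked annuli, and repeat the following step. Choose an unglued side of a sheet already constructed. Finitely many gluings have been made at its edge, so an open interval of positions in the opposite stack is compatible with them. Glue the side to a sheet in this interval whose level is transcendental over all levels used so far. If the new sheet has a pole vertex, add its whole fan.

All the sheets so added are new, since their levels are nonconstant rational affine functions of the chosen one. The added piece is attached along one side. It is also simply connected, because a fan with exactly one rung cannot close up. There are countably many sides, and we order the steps so that each is eventually glued. Every component of the resulting surface deformation retracts to one marked annulus.

Lifting to the universal cover, we obtain a $G$-invariant family of disjoint surfaces, which we call \emph{walls}. There is exactly one wall for each quadrant at each pole. Adjacent sheets of a wall project to opposite sides of a saddle connection, and every saddle connection separates $\Omega$. So a wall projects injectively to $\Omega$, and its sheets at any one vertex form a single chain. This has three consequences.
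\begin{itemize}
\item[(W1)] A wall uses each face at most once. It is therefore properly embedded, and separates $\widetilde{M^\circ}$ into two sides.
\item[(W2)] A wall meets a boundary plane in at most one line, which is a graph over a $\vartheta$-interval.
\item[(W3)] Two walls of the same pole $v$ share no face, and a plane $x\ne v$ meets at most one wall of $v$.
\end{itemize}
For (W3), note that the wall of a quadrant at $v$ projects into the part of $\Omega$ between the two rays bounding that quadrant. These rays contain no other cone point.

\subsection{The Sectors}
\begin{proof}[Proof of Proposition \ref{poleprop}]
A wall may cut a boundary plane $x$, so we need a convention. Say that $x$ \emph{belongs} to the side of the wall containing its points $(\vartheta,t)$ for all large $\vartheta$ and all $t$ sufficiently large in terms of $\vartheta$. By (W2), exactly one side qualifies. The convention is $G$-invariant, and any two sides to which $x$ belongs intersect.

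The walls of a pole $v$ cut $\widetilde{M^\circ}$ into sectors indexed by $\Z$. Let $\theta_v(x)$ be the index of the sector to which $x$ belongs. Then (S1) holds. Since $\mu_v$ advances the flat angle by $k\pi=2\pi$, that is, by four quadrants, (S2) holds with $k_v=4$.

Let $\ell$ be a wall of $v$, and let $u$ be another pole. By Lemma \ref{fan}, all walls of $u$ lie on the side of $\ell$ to which $u$ belongs. Call the other side $H(\ell,u)$. If $\ell'$ is a wall of $u$, then the connected set $H(\ell,u)\cup\ell$ misses $\ell'$, and $\ell$ lies outside $H(\ell',v)$. Hence
\begin{equation}\label{disj}
H(\ell,u)\cap H(\ell',v)=\emptyset.
\end{equation}
A plane violating (S3) would belong to two such sides. So (S3) holds.

For (S4), fix $x$ and $y$. For each pole $v$ with $|d_v(x,y)|\ge2$, choose a sector $U_v$ strictly between those of $x$ and $y$. If $u$ and $v$ are two such poles, then by (T) the plane $u$ does not belong to $U_v$, nor $v$ to $U_u$. By \eqref{disj}, the sets $U_v$ are pairwise disjoint.

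Call the components of the complement of the thickened $2$-skeleton \emph{gaps}. Join the plane $x$ to the plane $y$ by a path that starts and ends in gaps and crosses finitely many thickened faces, each along an interval fiber. By (W3), neither plane meets both walls bounding $U_v$. So either an endpoint of the path lies in $U_v$, or the path crosses $U_v$ from one wall to the other. These walls share no face, so in either case $U_v$ contains a gap visited by the path. There are finitely many such gaps, and (S4) follows.
\end{proof}

\section{Sector Structures and Dehn Filling}\label{fillsec}

This section proves Theorem \ref{fill}. Comparisons of the volumes of filled and unfilled manifolds by group-theoretic means appear, in other settings, in work of Fujiwara-Manning \cite{FM} and Agol-Liu \cite{AL}. Lemma \ref{quot} is in the spirit of the rotating families of Dahmani, Guirardel and Osin \cite{DGO}. The \emph{norm} of a chain is the sum of the absolute values of its coefficients.

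\subsection{A Contractible Complex}\label{complexsec}
We will apply the same construction before and after filling. So in this subsection $V$ is any set with functions $\theta_v$ satisfying (S3), where each $\theta_v$ takes values on $V\setminus\{v\}$ in $\Z$ or in some $\Z/k$ with $k\ge3$. Call a set of values \emph{narrow} if it is contained in $\{j,j+1\}$ for some $j$. In place of (S4), assume that each set
\[
B(x,y)=\{v\ne x,y:\{\theta_v(x),\theta_v(y)\}\text{ is not narrow}\}
\]
is finite. Let $\RR$ be the simplicial complex of finite sets $\sigma\subset V$ such that $\theta_v(\sigma\setminus\{v\})$ is narrow for every $v$.

Given a base point $o\in V$, write $v\preceq x$ if $v=o$ or $\theta_v(x)\ne\theta_v(o)$. Write $v\prec x$ if moreover $v\ne x$.

\begin{lemma}\label{order} If $u\prec v\preceq x$, then $\theta_u(x)=\theta_u(v)$. The relation $\preceq$ is a partial order, and the predecessors of any element are linearly ordered.
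\end{lemma}

\begin{proof} We have $v\ne o$ and $\theta_v(u)=\theta_v(o)$. The latter is trivial if $u=o$, and otherwise follows from (S3) applied to the point $o$. So $\theta_v(x)\ne\theta_v(u)$, and (S3) gives the first claim. Transitivity follows, as does antisymmetry on taking $x=u$.

Suppose that $u,v\preceq x$ are distinct from $o$ and $u\not\preceq v$. Then $\theta_u(v)=\theta_u(o)\ne\theta_u(x)$. By (S3), $\theta_v(u)=\theta_v(x)\ne\theta_v(o)$, so $v\preceq u$.
\end{proof}

\begin{lemma}\label{contr} The complex $\RR$ is contractible. There is a universal function $b$ such that every integral cycle in $\RR$ of dimension $1$ or $2$ and norm at most $m$ bounds an integral chain of norm at most $b(m)$.
\end{lemma}

\begin{proof} For finite $F\subset V$, form $\langle F\rangle$ by adding all $v\notin F$ for which $\theta_v(F)$ is not narrow. Each added point lies in some $B(x,y)$ with $x,y\in F$, or is the center of a triple in $F$. So $\langle F\rangle$ is finite. By (T), $\theta_v(\langle F\rangle)=\theta_v(F)$ for $v\notin\langle F\rangle$. Thus $\langle F\rangle$ is \emph{closed}, meaning that the operation adds nothing further.

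We claim that the full subcomplex on a nonempty closed set $F$ is contractible. Suppose $|F|\ge2$, and choose a base point $o\in F$. Let $x$ be maximal in $F$, and let $y$ be its immediate predecessor in $F$. Then $\theta_x$ is constant on $F\setminus\{x\}$, so this set is closed. For $v\in F\setminus\{x,y\}$ we have $\theta_v(x)=\theta_v(y)$: this is Lemma \ref{order} if $v\prec y$, and otherwise both values equal $\theta_v(o)$. For $v\notin F$, the set $\theta_v(F)$ is narrow. Hence adding $y$ to a simplex in $F$ containing $x$ gives a simplex. The link of $x$ is thus a cone, and deleting $x$ preserves the homotopy type. The claim follows by induction. Every finite set lies in a closed one, so $\RR$ is contractible.

For the second statement we may assume that the cycle has connected support, with vertex set $F$. For $v\notin F$, the function $\theta_v$ changes by at most one along an edge. So if $\theta_v(F)$ is not narrow, it has at least three elements. By (C),
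\[
|\langle F\rangle|\le|F|+\tbinom{|F|}{3},\qquad |F|\le3m.
\]
The cycle therefore lies in a contractible complex with a bounded number of vertices. Up to isomorphism there are finitely many such complexes and cycles.
\end{proof}

For $x\ne y$, order $B(x,y)$ using the base point $x$, as $v_1\prec\dots\prec v_n$. Put $v_0=x$ and $v_{n+1}=y$, and define
\[
s(x,y)=\sum_{i=0}^n\,[v_i,v_{i+1}],\qquad s(x,x)=0.
\]

\begin{lemma}\label{paths} The chain $s(x,y)$ is an edge path in $\RR$, and $s(y,x)=-s(x,y)$. The cycle $s(x,y)+s(y,z)+s(z,x)$ has norm at most $6$.
\end{lemma}

\begin{proof} By Lemma \ref{order}, for $1\le i\le n$ the value $\theta_{v_i}(v_j)$ is $\theta_{v_i}(x)$ if $j<i$ and $\theta_{v_i}(y)$ if $j>i$. So the base point $y$ gives the reverse order. Also $\theta_x$ and $\theta_y$ are constant on the remaining $v_j$, so no $v_i$ separates a consecutive pair. For any $v$ not among the $v_j$, all the values $\theta_v(v_j)$ lie in the narrow set $\{\theta_v(x),\theta_v(y)\}$, by (T). Thus consecutive pairs are edges.

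Let $x,y,z$ be distinct. Let $B_x$ be the set of $v\in B(x,y)$ with $\theta_v(y)=\theta_v(z)$. This is symmetric in $y$ and $z$. If $v\in B_x$ and $u\prec v$ for the base point $x$, then $\theta_u(y)=\theta_u(v)=\theta_u(z)$ by Lemma \ref{order}. So $B_x$ is a common initial segment of $B(x,y)$ and $B(x,z)$, and the corresponding edges cancel. The same holds for the analogous sets $B_y$ and $B_z$. An element of $B(x,y)$ outside $B_x\cup B_y$ is the center of $x,y,z$, so there is at most one. At most two edges therefore remain from each of the three paths.
\end{proof}

\subsection{Passing to the Filled Manifold}
Now consider a sector structure for a filling $W$ of $M$. Let $N$ be the normal subgroup of $G$ generated by the $\mu_v$. Put $\Gamma=G/N=\pi_1(W)$ and $\overline V=V/N$.

\begin{lemma}\label{quot} There are functions $\bar\theta_v$ on $\overline V$ as in Section \ref{complexsec}, whose differences are $\Gamma$-invariant, with the following property. If $\overline\RR$ is their complex, then the projection $V\to\overline V$ is injective on each simplex of $\RR$, and induces a bijection from $N$-orbits of simplices of $\RR$ to simplices of $\overline\RR$.
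\end{lemma}

\begin{proof} Fix $o\in V$, and normalize so that $\theta_v(o)=0$ for $v\ne o$. For filled $v\ne o$ put $I_v=\{-1,0,\dots,k_v-2\}$. Both endpoints are nonzero, because $k_v\ge3$. If $o$ is filled, let $I_o$ be any interval of $k_o$ integers. Define
\[
E_v=\{x\ne v:\theta_v(x)\notin I_v\},\qquad D=V\setminus\bigcup_{v\text{ filled}}E_v .
\]
By Lemma \ref{order}, predecessors of points of $D$ lie in $D$. Let $N_0$ be generated by the $\mu_v$ with $v\in D$ filled.

\smallskip
\noindent\emph{Each $N_0$-orbit meets $D$ at most once.} The sets $E_v$ with $v\in D$ are disjoint. Indeed, if $x\in E_u\cap E_v$, we may assume $u\prec v\prec x$, and then $v\in E_u$ by Lemma \ref{order}. By (S2), a nontrivial power of $\mu_v$ sends every point outside $E_v\cup\{v\}$ into $E_v$. By the ping-pong argument, a reduced word in the generators moves $x\in D$ out of $D$, unless it is a power of $\mu_x$.

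\smallskip
\noindent\emph{Each $N_0$-orbit meets $D$.} Since $\RR$ is connected, it suffices to show that a neighbor $y$ of a point $x\in D$ lies in $N_0D$. If $x$ is filled, apply a power of $\mu_x$ to arrange that $y\notin E_x$. Suppose that still $y\in E_u$ for some $u$. Then $\theta_u(x)$ is an endpoint of $I_u$, and $\theta_u(y)$ lies just beyond it. So $u\preceq x$, and $u\in D$. By (T), $\{u,y\}$ is an edge.

Choose $y'=\mu_u^{\pm1}y$ so that $\theta_u(y')$ is the other endpoint of $I_u$. Then $u\prec y'$, and $\{u,y'\}$ is an edge. Consider a filled $w\ne u,y'$. If $w\prec u$, then $\theta_w(y')=\theta_w(u)\in I_w$. Otherwise $\theta_w(u)=0$, so $|\theta_w(y')|\le1$. Hence $y'\in D$.

\smallskip
It follows that every $\mu_v$ lies in $N_0$. So $N=N_0$, and $D\to\overline V$ is a bijection. Define $\bar\theta_v$ by restricting $\theta_v$ to $D$, and reducing modulo $k_v$ when $v$ is filled. Condition (S3) and the finiteness of the sets $B(x,y)$ are inherited.

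\smallskip
\noindent\emph{Invariance.} For filled $v\in D$ and all $x,y\in V\setminus Nv$, we claim that
\begin{equation}\label{sumformula}
\bar\theta_v(Ny)-\bar\theta_v(Nx)\equiv\sum_{u\in Nv}d_u(x,y)\pmod{k_v},
\end{equation}
the sum being finite. If $x,y\in D$, a nonzero term requires $u\preceq x$ or $u\preceq y$. Then $u\in D$, so $u=v$, and the formula holds.

It remains to show, for $x\in D\setminus\{v\}$ and $g\in N$, that $\rho(g)=\sum_{u\in Nv}d_u(x,gx)$ is a finite sum divisible by $k_v$. By (S1), $\rho(gh)=\rho(g)+\rho(h)$. So we may take $g=\mu_w$ with $w\in D\setminus\{x\}$. For $u\ne w$,
\[
d_u(x,\mu_wx)=d_u(x,w)-d_{\mu_w^{-1}u}(x,w).
\]
Finitely many of these terms are nonzero, and they cancel in the sum. The term $u=w$ occurs only when $w=v$, and then equals $k_v$. This proves \eqref{sumformula}. The differences of the $\bar\theta_v$ are therefore $\Gamma$-invariant, and independent of $o$ and $I_o$.

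\smallskip
\noindent\emph{Simplices.} We may now take $o$ to be any vertex of interest. The conditions defining $D$ at points other than $o$ are $\mu_o$-invariant. So sliding $I_o$ only moves representatives by powers of $\mu_o$.

A simplex of $\RR$ containing $o$ lies in $D$ for a suitable $I_o$. It thus maps injectively to a simplex of $\overline\RR$. Conversely, lift a simplex of $\overline\RR$ containing $No$ to a set $\sigma\subset D$, choosing $I_o$ so that $\theta_o(\sigma\setminus\{o\})$ is narrow. For $v\notin D$, the function $\theta_v$ vanishes on $\sigma$. For filled $v\in D\setminus\{o\}$, its residues on $\sigma\setminus\{v\}$ lie in $\{-1,0\}$ or $\{0,1\}$, and hence so do its values. Thus $\sigma$ is a simplex. Finally, consider two lifts of the same simplex that contain $o$. After one is moved by a power of $\mu_o$, they lie in a common $D$, so they coincide.
\end{proof}

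\subsection{Lifting Fundamental Cycles}
Identify $V$ with the set of parabolic fixed points of $G$. The signed volume of ideal tetrahedra is a bounded $G$-invariant $3$-cocycle $\vol$ on $\RR$. By Lemma \ref{quot} it descends to $\overline\RR$, and the complexes of coinvariants $C_*(\overline\RR)_\Gamma$ and $C_*(\RR)_G$ agree.

\begin{prop}\label{lift} There is a universal constant $\kappa_0$ with the following property. A relative fundamental cycle $z$ of $W$ gives a cycle $z'\in C_3(\RR)_G$, integral if $z$ is, such that
\[
\vol(z')=\vol(M),\qquad \|z'\|\le\kappa_0\|z\|.
\]
In particular, $\|M\|\le\kappa_0\|W\|$.
\end{prop}

\begin{proof} Choose a $\Gamma$-equivariant function $q:\widetilde W\to\overline V$ sending each boundary component to the corresponding unfilled vertex. We extend $q$ to an equivariant chain map $s$, in degrees at most three, from singular chains of $\widetilde W$ to simplicial chains of $\overline\RR$. A $1$-simplex from $a$ to $a'$ goes to $s(q(a),q(a'))$. By Lemmas \ref{paths} and \ref{contr}, applied to $\overline\RR$, we can send each $2$-simplex to a chain of norm at most $b(6)$. We can then send each $3$-simplex to a chain of norm at most $\kappa_0=b(4b(6))$. We make these choices on orbit representatives, taking zero for simplices in the boundary. Put $z'=s(z)$.

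To compute its volume, use the contractibility of $\RR$ to choose a $G$-equivariant map $f:\widetilde M\to\RR$ collapsing each boundary plane to its vertex. Straightening simplices to ideal tetrahedra turns $f$ into a degree one map from $M$ to the end compactification of its interior. So $f^*\vol$ evaluates to $\vol(M)$ on $[M,\partial M]$.

The map $f$ descends to $\widetilde M/N\subset\widetilde W$. It extends over the preimages of the filling solid tori by collapsing each component to its vertex. We obtain a $\Gamma$-equivariant map $\bar f:\widetilde W\to\overline\RR$ such that $\bar f^*\vol$ evaluates to $\vol(M)$ on $[W,\partial W]$. Since $\overline\RR$ is acyclic and $\Gamma$ acts freely on $\widetilde W$, the chain maps given by $\bar f$ and $s$ are equivariantly homotopic relative to the boundary. Hence $\vol(z')=\vol(M)$.

If $v_3$ is the largest volume of an ideal tetrahedron, then $v_3\|M\|=\vol(M)\le v_3\kappa_0\|z\|$. Taking the infimum over real cycles $z$ gives the last statement.
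\end{proof}

The next lemma rests on the variation formula for volume used by Neumann and Zagier \cite{NZ}.

\begin{lemma}\label{rigid} For each $n$, only finitely many hyperbolic manifolds $M$ admit an integral cycle $z'$ as above with $\|z'\|\le n$ and $\vol(z')=\vol(M)$.
\end{lemma}

\begin{proof} The group $G$ is torsion-free, and no nontrivial element fixes two points of $V$. So $G$ acts freely on simplices of positive dimension. The cycle $z'$ is thus a list of at most $n$ oriented ideal tetrahedra, whose faces are paired, with opposite orientations, by elements of $G$. There are finitely many patterns of pairings. Fix one.

Cusp stabilizers are parabolic. So we can choose vectors $e_v\in\C^2$ representing the points $v\in V\subset\mathbb{CP}^1$, equivariantly up to sign. The numbers $[xy]=\det(e_x,e_y)$ are then $G$-invariant up to sign. Let $\mathcal Z$ be the set of all assignments of vectors in $\C^2$ to the four vertices of each tetrahedron, such that all six determinants are nonzero and corresponding edges of paired faces have equal determinants up to sign. This semialgebraic set depends only on the pattern, and $z'$ gives a point of it.

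With a suitable sign convention, the volume of a tetrahedron is $\mathcal D(\zeta)$, where $\mathcal D$ is the Bloch-Wigner function and
\[
\zeta=\frac{[03][12]}{[02][13]},\qquad 1-\zeta=\frac{[01][23]}{[02][13]}.
\]
Put $\eta(f,g)=\log|f|\,d\arg g-\log|g|\,d\arg f$. This expression is antisymmetric, takes products in either variable to sums, and ignores signs. Expanding the formula $d\mathcal D(\zeta)=\eta(\zeta,1-\zeta)$ gives
\[
d\mathcal D(\zeta)=\omega_{123}-\omega_{023}+\omega_{013}-\omega_{012},
\]
where $\omega_{abc}=\eta([ab],[bc])+\eta([bc],[ca])+\eta([ca],[ab])$ is alternating in $a,b,c$.

Along a smooth path in $\mathcal Z$, the terms from paired faces cancel. So the total volume is constant on each of the finitely many components of $\mathcal Z$. Hence $\vol(M)$ lies in a finite set depending only on $n$. By the J\o rgensen-Thurston theorem \cite{Th}, only finitely many hyperbolic manifolds have a given volume.
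\end{proof}

\subsection{Hyperbolicity and Finiteness}

\begin{lemma}\label{surf} Suppose the filling has a sector structure. Let $Q\subset M$ be a connected orientable surface, incompressible and boundary-incompressible, with $\chi(Q)<0$. If $\partial Q$ consists of $n\ge1$ curves of filling slope, then $3n\le-2\chi(Q)$.
\end{lemma}

\begin{proof} Take an ideal triangulation of $Q$. It has $-2\chi(Q)$ triangles. Lift it to a component $\widetilde Q\subset\widetilde M$ of the preimage of $Q$. Distinct boundary lines of $\widetilde Q$ lie in distinct boundary planes, so its ideal vertices form a subset of $V$. The stabilizer in $\pi_1(Q)$ of such a vertex $v$ is $\langle\mu_v\rangle$. By (C), it suffices to find $k_v$ triangles with center $v$ that are inequivalent under $\langle\mu_v\rangle$.

An edge $yz$ not ending at $v$ cuts off a half-plane of $\widetilde Q$ not containing $v$. This half-plane has only finitely many edges with $|d_v|\ge2$. Indeed, $Q$ has finitely many edges, so by (S4) the edges with $|d_v|\ge2$ form finitely many $\langle\mu_v\rangle$-orbits. Each orbit has at most one member in the half-plane.

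We claim that the half-plane contains at least $|d_v(y,z)|-1$ triangles with center $v$. Induct on the number of its edges with $|d_v|\ge2$, counting $yz$. We may assume that $|d_v(y,z)|\ge2$. Let $yzw$ be the first triangle in the half-plane. If its center is $v$, induction gives at least
\[
1+(|d_v(y,w)|-1)+(|d_v(w,z)|-1)\ge|d_v(y,z)|-1
\]
triangles. Otherwise one of the edges $yw$, $wz$ has the same value of $|d_v|$ as $yz$, and we apply induction to that edge.

A triangle $vyz$ itself has center $v$ whenever $d_v(y,z)\ne0$. So this triangle and the half-plane behind $yz$ together contain at least $|d_v(y,z)|$ triangles with center $v$. Over one period of the triangles at $v$, the numbers $d_v(y,z)$ sum to $\pm k_v$, by (S2). This gives the required triangles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
The inequality is in Proposition \ref{lift}, and it implies that $\|W\|>0$. Suppose that $W$ contains an essential sphere, or is irreducible and contains an essential torus. Choose one meeting the cores in the least possible number $n$ of points, and let $Q$ be its intersection with $M$. Since $M$ is hyperbolic, $n\ge1$. By minimality $Q$ is incompressible and boundary-incompressible, so $\chi(Q)<0$. Lemma \ref{surf} gives $3n\le-2\chi(Q)\le2n$, a contradiction. By geometrization, $W$ is Seifert fibered or hyperbolic. As $\|W\|>0$, it is hyperbolic.

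Now fix $W$ and an integral fundamental cycle for it. Proposition \ref{lift} and Lemma \ref{rigid} leave finitely many possibilities for $M$. Suppose that one $M$ has infinitely many fillings that admit sector structures and yield $W$. Pass to a sequence in which the same tori are filled, and the slopes on each torus are either constant or pairwise distinct. Let $M'$ be obtained by filling only the constant slopes. This filling has a sector structure, obtained by replacing the other functions $\theta_v$ by zero. So $M'$ is hyperbolic. By the hyperbolic Dehn surgery theorem \cite{Th}, the remaining fillings of $M'$ contain closed geodesics with lengths tending to zero. By Mostow rigidity they cannot all be homeomorphic to $W$.

There are thus finitely many links of cores up to homeomorphism of $W$. The mapping class group of a hyperbolic $3$-manifold is finite \cite{Wa,GMT}, so there are finitely many up to isotopy.
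\end{proof}

\end{document}
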